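\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\cl}[1]{\mathcal{#1}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title[Optimal Paving]{Optimal Paving of Homogeneous Projections and the Feichtinger Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L05, 42C15; Secondary 15A15, 47B35}

\begin{abstract}
We determine the paving constants of projections with a transitive symmetry. This gives the sharp form of the Feichtinger conjecture for exponentials and for lattice Gabor frames. In particular, if $E\subset \bb T^d$ is measurable and $0<|E|<1$, then the exponentials split into $\lfloor 1/|E|\rfloor+1$ Riesz sequences in $L^2(E)$, and no smaller number works for all sets of this measure.
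\end{abstract}

\maketitle

\section{Introduction}

Let $P$ be a projection on $\ell^2(I)$ with constant diagonal $\delta$, and for $S\subseteq I$ let $Q_S$ be the projection onto $\ell^2(S)$. An {\em $(r,\epsilon)$-paving} of $P$ is a partition $I=S_1\cup\dots\cup S_r$ with $\|Q_{S_j}PQ_{S_j}\|\le\epsilon$ for all $j$. J. Anderson \cite{A} turned the problem of R. Kadison and I. Singer \cite{KS} into a question about pavings. P. Casazza, D. Edidin, D. Kalra and V. Paulsen \cite{CEKP} reduced it to projections with $\delta=1/2$ and began the study of the relation between $r$ and $\epsilon$. They also proposed certain Laurent projections as counterexamples. A. Marcus, D. Spielman and N. Srivastava \cite{MSS2} proved that there are no counterexamples. What remains is to find how many blocks are needed and how small they can be made.

Each question has a natural candidate for an answer. Counting dimensions shows that $\epsilon<1$ requires $r\ge 1/(1-\delta)$. If $p,q$ are freely independent projections of traces $\delta$ and $x$, with $x+\delta<1$, then $\|qpq\|$ equals
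\begin{equation}\label{theta}
\theta(x,\delta)=\Big(\sqrt{\delta(1-x)}+\sqrt{x(1-\delta)}\Big)^2<1,
\end{equation}
and this suggests $\epsilon=\theta(1/r,\delta)$; see \cite{PV}, \cite{LR}. The published estimates reach neither value. The bound in \cite{MSS2} is $\epsilon=(\sqrt\delta+1/\sqrt r)^2$. M. Bownik, Casazza, Marcus and D. Speegle \cite{BCMS} obtained $\epsilon<1$ with $C/(1-\delta)$ blocks, and J. Leake and M. Ravichandran \cite{LR} did so with four blocks when $\delta=1/2$. The recent algorithmic proofs \cite{EJ}, \cite{Ka} come with larger constants.

In this paper we show that both candidates are correct for projections with a transitive symmetry. {\em Every such projection has an $(r,\theta(1/r,\delta))$-paving as soon as $r>1/(1-\delta)$, and the function $\theta$ is best possible.} The class contains the Laurent projections, the Gram matrices of harmonic frames and of lattice Gabor Parseval frames, and the convolution projections on all sofic groups.

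The main application is to exponentials on a measurable set $E\subset\bb T^d$. J. Bourgain and L. Tzafriri \cite{BT} found a Riesz sequence of exponentials of positive density in $L^2(E)$. The Feichtinger conjecture asks for a partition of all the exponentials into Riesz sequences, and by \cite{BCMS} one exists with $C/|E|$ classes. Single Riesz sequences of nearly critical density were recently obtained by Bownik and J. T. van Velthoven \cite{BV}. We prove that a partition into $r$ classes exists whenever $r|E|>1$, with an explicit lower Riesz bound. None exists if $r|E|<1$, and none exists for a generic $E$ if $r|E|=1$. Likewise, every lattice Gabor frame of redundancy $\rho$ is a union of $\lfloor\rho\rfloor+1$ Riesz sequences.

Our bounds for zero-diagonal self-adjoint operators are one-sided. For matrices with no symmetry we obtain the constant $\theta$ only in an averaged form (Theorem~\ref{average}).

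\section{A Selection Theorem for Homogeneous Operators}

Throughout, $1\le k<r$ are integers, $x=k/r$, and $V$ is a finite or countable set. We put $I=V\times\{1,\dots,r\}$ and call $B_v=\{v\}\times\{1,\dots,r\}$ the {\em fibre} over $v$. If $A$ is an operator on $\ell^2(I)$ and $S\subseteq I$, then $A_S$ denotes its compression to $\ell^2(S)$. For $W\subseteq V$ we write $A_W$ for the compression to the union of the fibres over $W$.

\begin{defn} A selector is a set $S\subseteq I$ which has exactly $k$ points in each fibre. An operator $A$ on $\ell^2(I)$ is admissible if $k=1$, or if $A=A_0\otimes I_r$ for an operator $A_0$ on $\ell^2(V)$.
\end{defn}

Call a permutation $\gamma$ of $V$ a {\em symmetry} of $A$ if $A$ commutes with a unitary of the form $e_{v,j}\mapsto\omega_{v,j}e_{\gamma v,j}$, where $|\omega_{v,j}|=1$. A symmetry preserves all principal minors of $A$.

\begin{defn} The operator $A$ is homogeneous if one of the following holds:
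\begin{enumerate}
\item $V$ is finite and the symmetries of $A$ act transitively on $V$,
\item $V$ is an amenable group and every left translation is a symmetry,
\item $V$ is a sofic group and $A$ commutes with the left translations.
\end{enumerate}
The same definition, with one-point fibres, applies to operators on $\ell^2(V)$.
\end{defn}

For homogeneous $A$, the mean of the diagonal over a fibre does not depend on the fibre, and we denote it by $\tau(A)$. For any finite matrix, $\tau(A)$ denotes the normalized trace. Note that the spectral projections of a self-adjoint homogeneous operator are homogeneous.

\begin{thm}\label{Main}
Let $A$ be admissible and homogeneous, with $0\le A\le I$ and $x+\tau(A)<1$. Then there is a selector $S$ with $\|A_S\|\le\theta(x,\tau(A))$.
\end{thm}

The proof is in the next section. A selector is the same thing as a list of $r$ subsets of $V$ which cover each point $k$ times, so the case $A=A_0\otimes I_r$ reads as follows.

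\begin{cor}\label{cover}
Let $A_0$ be a homogeneous positive contraction on $\ell^2(V)$ with diagonal $\delta<1-k/r$. Then there are sets $S_1,\dots,S_r$, covering each point of $V$ exactly $k$ times, with $\|(A_0)_{S_j}\|\le\theta(k/r,\delta)$ for all $j$. In particular, if $r>1/(1-\delta)$, then $A_0$ has an $(r,\theta(1/r,\delta))$-paving.
\end{cor}

Recall that a Bessel sequence $\{f_v\}$ is a {\em Riesz sequence} with lower bound $c>0$ if $\|\sum a_vf_v\|^2\ge c\sum|a_v|^2$ for all finitely supported $a$. It is a {\em frame} with lower bound $c$ if $\sum|\langle f,f_v\rangle|^2\ge c\|f\|^2$ for all $f$, and a {\em Parseval frame} if $\sum|\langle f,f_v\rangle|^2=\|f\|^2$. The Gram matrix of a Parseval frame is a projection. Set
$$
\sigma(y,p)=\Big(\sqrt{p(1-y)}-\sqrt{y(1-p)}\Big)^2 .
$$
This is positive for $y\ne p$, and expanding the squares gives
\begin{equation}\label{sigma}
\sigma(y,p)=1-\theta(y,1-p)=1-\theta(1-y,p).
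\end{equation}

\begin{cor}\label{frames}
Let $\{f_v\}_{v\in V}$ be a Parseval frame with homogeneous Gram matrix and $\|f_v\|^2=p$.
\begin{enumerate}
\item If $rp>1$, it splits into $r$ Riesz sequences with lower bound $\sigma(1/r,p)$.
\item If $rp<1$, it splits into $r$ frames with lower bound $\sigma(1/r,p)$.
\end{enumerate}
\end{cor}

\begin{proof} Let $P$ be the Gram matrix. For (1), apply Corollary~\ref{cover} to $I-P$ with $k=1$ and use \eqref{sigma}. For (2), apply it to $P$ with $k=r-1$. The complements $V\setminus S_j$ then partition $V$. The frame operator of $\{f_v\}_{v\in S_j}$ has norm $\|P_{S_j}\|\le1-\sigma(1/r,p)$, so the frame operator of the remaining vectors is at least $\sigma(1/r,p)I$.
\end{proof}

\section{Some Estimates for Sums of Principal Minors}

Until the proof of Theorem~\ref{Main}, the set $V$ is finite. For a Hermitian matrix $M$ indexed by $I$ put
$$
H(M)=\sum_{S}\det M_S,
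$$
where the sum runs over all selectors. For $k=1$ and block diagonal $M$ this is the mixed determinant studied in \cite{BB} and \cite{LR}. As in \cite{MSS2} and \cite{LR}, it is enough to bound the largest root of $u\mapsto H(uI-A)$. We do this without the barrier method. We shift $A$ by a suitable diagonal matrix, sum a correlation inequality over $I$, and then remove the shift by convexity. The idea of combining a correlation inequality with transitivity appears in P. Csikv\'ari's work on matchings \cite{Cs}.

We need some standard facts. A real polynomial is {\em stable} if it has no zero with all variables in the open upper half plane, or is identically zero. For Hermitian $M$, the multi-affine polynomial $f_M(z)=\det(\diag(z)+M)$ is stable. Stability is preserved by differentiating in a direction with non-negative entries, by substituting real values, and by identifying variables \cite{W}. Moreover,
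\begin{equation}\label{Rayleigh}
a+bu+cw+duw\ \text{ stable}\quad\Longrightarrow\quad ad\le bc,
\end{equation}
since otherwise $u\mapsto-(a+bu)/(c+du)$ would preserve the upper half plane.

We also use L. G\aa rding's theorem \cite{G}. Let $H$ be a real homogeneous polynomial on a real vector space with $H(e)>0$, and suppose that $u\mapsto H(ue-A)$ is real-rooted for every $A$. Then its largest root $\lambda(A)$ is a convex function of $A$, and if $\lambda(-M)<0$, then $s\mapsto H(M+sB)$ is real-rooted for every $B$.

\begin{lemma}\label{root}
For Hermitian $A$ the polynomial $u\mapsto H(uI-A)$ is real-rooted. Its largest root $\lambda(A)$ has the following properties.
\begin{enumerate}
\item $\lambda$ is convex, $\lambda(A+uI)=\lambda(A)+u$, and $A\le A'$ implies $\lambda(A)\le\lambda(A')$.
\item $\lambda(A_W)\le\lambda(A)$ for every non-empty $W\subseteq V$.
\item There is a selector $S$ with $A_S\le\lambda(A)I$.
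\item If $\lambda(-M)<0$, then $H(M)>0$ and the matrix
$$
G=\frac1{H(M)}\sum_S\adj(M_S)
$$
is positive semidefinite. Here each adjugate is extended by zeros.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D_v=\sum_{i\in B_v}\partial/\partial z_i$. Differentiating $f_M$ in $z_i$ deletes row and column $i$. Hence
\begin{equation}\label{deriv}
H(\diag(z)+M)=\Big(\prod_{v\in V}\frac{D_v^{\,r-k}}{(r-k)!}\Big)f_M(z),
\end{equation}
and this polynomial is stable. Setting all $z_i=u$ gives real-rootedness.

(1) Convexity is G\aa rding's theorem, and $\lambda$ is positively homogeneous. If $B\ge0$, then $H(uI+B)>0$ for $u>0$, so $\lambda(-B)\le0$. Thus $\lambda(A'-B)\le\lambda(A')$.

(2) We may assume $W=V\setminus\{v\}$. For $s>0$, all roots of the polynomial $s^{-k}H(uI-A+sQ_{B_v})$ lie in $(-\infty,\lambda(A)]$, by (1). As $s\to\infty$ these polynomials converge to $\binom rkH(uI-A_W)$, and Hurwitz's theorem applies.

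(3) This is the interlacing argument of \cite{MSS1}. Take $M=-A$ in \eqref{deriv}, and replace the factors $D_v$ one at a time by single partial derivatives. At a given step the polynomial is $D_vq=\sum_{i\in B_v}\partial_iq$, with $q$ stable. Set all variables equal to $u$. The non-zero $\partial_iq$ become positive combinations of characteristic polynomials of one common degree, and every non-negative combination of them is real-rooted. By \cite[Lemmas 4.2 and 4.5]{MSS1} they have a common interlacing, and one of them has largest root at most that of their sum. At the end we are left with $\det(uI-A_S)$ for a selector $S$.

(4) Positivity of $H(M)$ is clear. Let $B\ge0$. The polynomial $s\mapsto H(M+sB)$ is real-rooted, and by (1) it has no root $s\ge0$. So its logarithmic derivative at $0$, which is $\Tr(GB)$, is non-negative.
\end{proof}

The next lemma is the correlation inequality.

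\begin{lemma}\label{corr}
Let $T=\diag(t_i)$ be real, let $M=T-A$ satisfy $\lambda(-M)<0$, and let $G$ be as above. Fix $i\in I$ with $g=G_{ii}>0$, and put
$$
x_i=\frac1{H(M)}\sum_{S\ni i}\det M_S,\qquad y_i=t_i-\frac{x_i}{g}.
$$
Then $(AG)_{ii}=gy_i$ and
$$
y_i+gy_i^2\le A_{ii}+(AGA)_{ii}.
$$
\end{lemma}

\begin{proof}
The $(i,i)$ entry of $M\adj(M_S)$ is $\det M_S$ if $i\in S$ and is $0$ otherwise. So $(MG)_{ii}=x_i$, and $(AG)_{ii}=t_ig-x_i=gy_i$. Next, the $(i,i)$ entry of $(\det M_S)M-M\adj(M_S)M$ is $0$ if $i\in S$. If $i\notin S$ it is $\det M_{S\cup\{i\}}$, by the Schur complement formula. Hence
$$
\beta:=(M-MGM)_{ii}=\frac1{H(M)}\sum_{S\not\ni i}\det M_{S\cup\{i\}} .
$$

Let $i\in B_v$ and let $w$ be a new variable. To the stable polynomial $wf_M(z)$ apply $D_{v'}^{\,r-k}/(r-k)!$ for each $v'\ne v$, and then apply
$$
\frac1{(r-k)!}\Big(\frac\partial{\partial w}+\sum_{l\in B_v\setminus\{i\}}\frac\partial{\partial z_l}\Big)^{r-k}.
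$$
Set $z_i=u$, and $z_l=0$ for $l\ne i$. The terms in which $w$ is differentiated retain $i$ and $k$ other points of $B_v$. The other terms retain $i$ and $k-1$ other points. The result is therefore the stable polynomial
$$
\sum_{S\not\ni i}\big(\det M_{S\cup\{i\}}+u\det M_S\big)+w\sum_{S\ni i}\big(\det M_S+u\det M_{S\setminus\{i\}}\big),
$$
which equals $H(M)\big(\beta+(1-x_i)u+x_iw+guw\big)$. By \eqref{Rayleigh}, we have $\beta\le x_i(1-x_i)/g$. Substituting $M=T-A$ and $x_i=g(t_i-y_i)$ gives
\begin{align*}
\beta&=t_i-gt_i^2+2gt_iy_i-A_{ii}-(AGA)_{ii},\\
x_i(1-x_i)/g&=t_i-gt_i^2+2gt_iy_i-y_i-gy_i^2,
\end{align*}
and the result follows.
\end{proof}

For $t\in\bb R^V$, let $T(t)$ be the diagonal matrix which equals $t_v$ on $B_v$. The following theorem assumes no transitivity.

\begin{thm}\label{average}
Let $V$ be finite and let $A$ be admissible, with $0\le A\le I$ and $0<\tau(A)<1-x$. Then there is $t\in(0,\infty)^V$ such that
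$$
\lambda(A-T(t))<0\qquad\text{and}\qquad\frac1{|V|}\sum_{v\in V}t_v\le\theta(x,\tau(A)).
$$
\end{thm}

\begin{proof}
Write $\tau=\tau(A)$ and set
$$
s=\sqrt{\frac{x\tau(1-\tau)}{1-x}},\qquad y=\tau+s,\qquad g=\frac{s}{y(1-y)} .
$$
Since $x+\tau<1$ we have $y<1$, so $g>0$.

The set $\cl C=\{t:\lambda(A-T(t))<0\}$ is open and non-empty. The function $H(T(t)-A)$ is positive on $\cl C$ and vanishes on its boundary. For $t\in\cl C$, parts (1) and (2) of Lemma~\ref{root} give $-t_v\le\lambda(A_{\{v\}}-t_vI)<0$. Thus $\cl C\subseteq(0,\infty)^V$, and
$$
\psi(t)=rg\sum_vt_v-\log H(T(t)-A)
$$
tends to $+\infty$ both at the boundary of $\cl C$ and at infinity. Let $t\in\cl C$ minimize $\psi$, and put $M=T(t)-A$. The vanishing of the gradient says that $\sum_{i\in B_v}G_{ii}=rg$ for every $v$.

The numbers $G_{ii}$ are constant on each fibre. If $A=A_0\otimes I_r$, this holds because we may permute the $r$ copies. If $k=1$, then $H(M)G_{ii}$ equals $H(M_{V\setminus\{v\}})$ for every $i\in B_v$ (read as $1$ if $V=\{v\}$). So $G_{ii}=g$ for all $i$.

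Now sum Lemma~\ref{corr} over $i\in I$. Since $G\ge0$ and $A^2\le A$,
$$
\sum_i(y_i+gy_i^2)\le\Tr A+\Tr(A^2G)\le\Tr A+\Tr(AG)=\Tr A+g\sum_iy_i .
$$
By convexity, the mean $\bar y$ of the $y_i$ satisfies $g\bar y^2+(1-g)\bar y-\tau\le0$. By the choice of $g$, the unique positive root of this quadratic is $y$, so $\bar y\le y$. The $x_i$ sum to $k$ over each fibre, so their mean is $x$. Therefore
\begin{align*}
\frac1{|V|}\sum_vt_v=\bar y+\frac xg&\le y+\frac{xy(1-y)}{s}\\
&=\tau+x-2x\tau+(1-x)s+\frac{x\tau(1-\tau)}s=\theta(x,\tau).\qedhere
\end{align*}
\end{proof}

Note that, by Lemma~\ref{root}(3), every positive contraction in $M_n$ of normalized trace $\delta<1-1/r$ can be split into $r$ blocks which are dominated by a diagonal matrix of normalized trace at most $\theta(1/r,\delta)$. Homogeneity lets us replace this diagonal matrix by a scalar.

\begin{proof}[Proof of Theorem \ref{Main}]
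If $\tau(A)=0$ then $A=0$, so assume $\tau(A)>0$, and write $\theta=\theta(x,\tau(A))$. It is enough to show that $\lambda(A_W)\le\theta$ for every finite $W\subseteq V$. Indeed, Lemma~\ref{root}(3) then gives a suitable selector over each finite $W$. As $W$ increases to $V$, a pointwise limit of a subsequence of these is the required selector. Note that $H(T-A_W)$ depends on $A_W$ only through its principal minors.

{\em Case 1.} Let $V$ be finite and let $t$ be given by Theorem~\ref{average}. For every symmetry $\gamma$, the vector $(t_{\gamma v})_{v\in V}$ also satisfies $\lambda(A-T)<0$. By convexity so does the average of these vectors, which is a constant vector with entries at most $\theta$. Thus $\lambda(A)\le\theta$.

{\em Case 2.} Let $V$ be amenable. Given $\eta>0$, choose a finite $F\subseteq V$ such that $F'=\{\gamma:\gamma W\subseteq F\}$ satisfies $|F|\le(1+\eta)|F'|$. Apply Theorem~\ref{average} to $A_F$, which has $\tau(A_F)=\tau(A)$. For $\gamma\in F'$, Lemma~\ref{root}(2) and homogeneity show that $(t_{\gamma w})_{w\in W}$ satisfies $\lambda(A_W-T)<0$. So does the average over $\gamma\in F'$. Since $t>0$ and $\gamma\mapsto\gamma w$ is injective, each entry of the average is at most $\theta|F|/|F'|$. By monotonicity, $\lambda(A_W)\le(1+\eta)\theta$.

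{\em Case 3.} Let $V$ be sofic and let $\eta>0$ be small. The operator $A$ lies in the von Neumann algebra generated by $M_r$ and the right translations $R_\gamma$. By Kaplansky's density theorem there is a finite sum $a=\sum R_\gamma\otimes a_\gamma$ with $0\le a\le I$ and $\|a_W-A_W\|<\eta$. If $A=A_0\otimes I_r$, we take $a$ of the same form.

Soficity provides finite sets $V_n$ and permutations $v\mapsto v\cdot\gamma$ of $V_n$ under which any given finite part of $V$ acts freely on the right at all but $o(|V_n|)$ points. Substitute these permutations for the $R_\gamma$ in $a$, and let $a_n$ be the Hermitian part of the result. The $a_n$ are uniformly bounded and $\tau(a_n^m)\to\tau(a^m)$ for all $m$. Truncating their spectra to $[0,1]$ therefore gives admissible positive contractions $A_n$ with $\tau((A_n-a_n)^2)\to0$. Hence, for all but $o(|V_n|)$ points $v$, the map $w\mapsto v\cdot w$ is injective on $W$ and identifies $(A_n)_{v\cdot W}$ with a matrix within $2\eta$ of $A_W$.

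Apply Theorem~\ref{average} to $A_n$. By Lemma~\ref{root}, each such $v$ gives a vector $(t_{v\cdot w})_{w\in W}$ with $\lambda(A_W-T)<2\eta$. Averaging as in Case 2 and letting $n\to\infty$ yields $\lambda(A_W)\le\theta(x,\tau(a))+2\eta$. Since $|\tau(a)-\tau(A)|<\eta$, it remains to let $\eta\to0$.
\end{proof}

\section{Paving Constants and the Akemann-Anderson Conjectures}

We first show that $\theta$ cannot be lowered. Free independence was used for this purpose by S. Popa and S. Vaes \cite{PV} in $\mathrm{II}_1$ factors. Our examples have to be finite and homogeneous, and we build them from expanders.

\begin{thm}\label{sharp}
Let $x,\delta>0$ and $x+\delta<1$. There are homogeneous projections $P_n$ on finite sets $V_n$, with diagonals tending to $\delta$, such that
$$
\liminf_n\|(P_n)_{S_n}\|\ge\theta(x,\delta)
$$
for all sets $S_n\subseteq V_n$ with $|S_n|\ge x|V_n|$.
\end{thm}

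\begin{proof}
By \cite{LPS} there are Cayley graphs on finite groups $V_n$ whose degrees $d=d_n$ and girths tend to infinity, and whose eigenvalues, apart from the simple eigenvalue $d$, have modulus at most $2\sqrt d$. Let $X$ be the adjacency matrix divided by $\sqrt d$, and let $K$ be the operator which averages a function over neighbors. We identify functions on $V_n$ with diagonal matrices and write $\tr$ for the normalized trace. In the normalized $L^2$ norm,
\begin{equation}\label{mix}
\|KD-\tr(D)I\|_2\le2d^{-1/2}\|D\|_2 .
\end{equation}

Fix $m$ and let $D_1,\dots,D_m$ be any diagonal contractions. The moment $\tr(D_1X\cdots D_mX)$ is $d^{-m/2}$ times the average, over starting points, of a weighted count of closed walks of length $m$. When the girth exceeds $m$, these are walks in a tree, and there are none for odd $m$. For even $m$, all but $O_m(d^{m/2-1})$ of the walks from a given point use $m/2$ distinct edges, each twice. Pairing the two uses of each edge gives a non-crossing pairing of the steps. Up to $O_m(1/d)$, the contribution of a fixed pairing is found by repeatedly replacing an innermost block $XDX$ by the diagonal matrix $KD$. All diagonal matrices that arise are contractions. By \eqref{mix} we may use $\tr(D)I$ instead of $KD$ at each step, with total error $O_m(d^{-1/2})$. The resulting sum over non-crossing pairings is the mixed moment of a standard semicircular element free from the $D_l$; see \cite{NS}.

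Let $Y=X-\sqrt d\,J$, where $J$ projects onto the constants. Then $\|Y\|\le2$. Replacing $X$ by $Y$ changes the moment by $O_m(d^{m/2}/|V_n|)$, which tends to $0$ because the girth tends to infinity. Choose $b$ so that the semicircle law gives mass $\delta$ to $(b,\infty)$, and let $P_n$ be the spectral projection of $Y$ for $(b,\infty)$. It commutes with the translations, and its diagonal tends to $\delta$.

By shrinking $S_n$ we may assume $|S_n|/|V_n|\to x$. Approximating $\chi_{(b,\infty)}$ in $L^2$ of the semicircle law by polynomials, we see that the mixed moments of $(P_n,Q_{S_n})$ converge to those of a free pair of projections $(p,q)$ of traces $\delta$ and $x$. Hence $\liminf\|(P_n)_{S_n}\|^m\ge\tr((qpq)^m)$ for every $m$. Let $m\to\infty$ and use $\|qpq\|=\theta(x,\delta)$; see \cite{VDN}.
\end{proof}

Every partition into $r$ sets has a class of proportion at least $1/r$, so Corollary~\ref{cover} is optimal. For zero-diagonal operators we obtain the constant of \cite{PV}.

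\begin{cor}
Let $R$ be a homogeneous self-adjoint contraction on $\ell^2(V)$ with zero diagonal, and let $r\ge3$. Then there is a partition of $V$ into $r$ sets with
$$
R_{S_j}\le\frac{2\sqrt{r-1}}{r}\,I\qquad\text{for all }j,
$$
and the constant is best possible.
\end{cor}

\begin{proof} Apply Corollary~\ref{cover} to $(I+R)/2$, noting that $2\theta(1/r,1/2)-1=2\sqrt{r-1}/r$. For optimality take $P_n$ from Theorem~\ref{sharp} with $\delta=1/2$, subtract from $2P_n$ its diagonal, and normalize.
\end{proof}

As in \cite{CEKP}, intersecting the partitions for $R$ and $-R$ gives the same bound in norm with $r^2$ blocks.

C. Akemann and J. Anderson \cite{AA} asked how small $\|PUP\|$ can be made, where $P$ is a projection with diagonal at most $\delta$ and $U$ is a diagonal matrix of signs. Their Conjecture A predicted $2\delta$, and their Conjecture B predicted a uniform bound below $1$ for small $\delta$. The projections of the Singer difference sets, which are homogeneous, are among the counterexamples to Conjecture A in \cite{CEKP}. By \cite{BCMS}, Conjecture B holds in general for $\delta<1/4$. For homogeneous projections we can give the exact answer.

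\begin{cor}
If $P$ is a homogeneous projection with diagonal $\delta<1/2$, then there is a diagonal matrix of signs $U$ with
$$
\|PUP\|\le2\sqrt{\delta(1-\delta)} .
$$
This cannot be replaced by a smaller continuous function of $\delta$.
\end{cor}

\begin{proof} If $U=Q_{S_1}-Q_{S_2}$, then $PUP=2PQ_{S_1}P-P=P-2PQ_{S_2}P$. So $\|PUP\|=2\max_j\|P_{S_j}\|-1$. Since $2\theta(1/2,\delta)-1=2\sqrt{\delta(1-\delta)}$, the claims follow from Corollary~\ref{cover} and Theorem~\ref{sharp}.
\end{proof}

\section{Laurent Operators and Gabor Frames}

For $f\in L^\infty(\bb T^d)$ let $L_f=(\hat f(m-n))_{m,n\in\bb Z^d}$ be the Laurent operator with symbol $f$, and write $L_E$ when $f=\chi_E$. The exponentials $\{e^{2\pi in\cdot t}\}_{n\in\bb Z^d}$ form a Parseval frame for $L^2(E)$. Its Gram matrix $L_E$ is a homogeneous projection with diagonal $|E|$. We call $\Lambda\subseteq\bb Z^d$ a {\em Riesz set} or a {\em frame set} for $E$ if the exponentials indexed by $\Lambda$ form a Riesz sequence or a frame in $L^2(E)$.

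\begin{thm}\label{exp}
Let $E\subset\bb T^d$ be measurable, $0<|E|<1$, and let $r\ge2$.
\begin{enumerate}
\item If $r|E|>1$, then $\bb Z^d$ splits into $r$ Riesz sets for $E$, each with lower bound $\sigma(1/r,|E|)$.
\item If $r|E|<1$, then $\bb Z^d$ does not split into $r$ Riesz sets for $E$. It does split into $r$ frame sets for $E$, each with lower bound $\sigma(1/r,|E|)$.
\item In the complete metric space of sets of measure $1/r$, with distance $|E\triangle E'|$, the sets for which $\bb Z^d$ splits into $r$ Riesz sets are of first category.
\end{enumerate}
\end{thm}

\begin{proof}
The positive assertions are Corollary~\ref{frames}. The negative assertion in (2) is H. Landau's density argument \cite{L}. Let $F$ be a large cube and $P=(L_E)_F$. Then $\Tr P=|E||F|$, and $\Tr(P-P^2)=o(|F|)$ by Parseval's identity. If $\Lambda$ has lower Riesz bound $c$, then $P$ has at least $|\Lambda\cap F|$ eigenvalues in $[c,1]$. Each such eigenvalue $\mu$ satisfies $1\le\mu+\mu(1-\mu)/c$. So $|\Lambda\cap F|\le|E||F|+o(|F|)$, and a partition into $r$ Riesz sets forces $r|E|\ge1$.

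For (3), fix $c>0$. Let $\cl F_c$ be the set of $0\le f\le1$ for which there is a partition of $\bb Z^d$ into $r$ sets with $(L_f)_{\Lambda_j}\ge cI$. By passing to pointwise limits of partitions, we see that $\cl F_c$ is closed under weak* limits of sequences. In particular, the sets $E$ with $\chi_E\in\cl F_c$ form a closed subset of our space. It is enough to show that this subset has no interior.

Given $E$ of measure $1/r$ and $0<\eta<\min\{c,1/r\}$, choose $E'\subset E$ so that
$$
f=\chi_{E'}+\eta(1-\chi_{E'})
$$
has integral $1/r$. Then $f\notin\cl F_c$. Otherwise, since $L_{E'}\ge L_f-\eta I$, we could split $\bb Z^d$ into $r$ Riesz sets for $E'$, although $r|E'|<1$. Now divide $\bb T^d$ into cubes of side $1/N$. Form $E_N$ by adding to $E'$ a proportion $\eta$ of the part of each cube outside $E'$. Then $|E_N|=1/r$, $|E_N\triangle E|\le2\eta$, and $\chi_{E_N}\to f$ weak*. So $\chi_{E_N}\notin\cl F_c$ for large $N$.
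\end{proof}

Thus the least number of Riesz sets is $\lfloor1/|E|\rfloor+1$ for every $E$ when $1/|E|$ is not an integer, and for generic $E$ when it is. We do not claim that the Riesz bound is optimal for Laurent operators.

The counterexamples proposed in \cite{CEKP} come from sets of measure $1/2$ which, along with their complements, meet every interval in positive measure. A generic set of measure $1/2$ has this property. By Theorem~\ref{exp}, applied to the complement, its Laurent projection has no $(2,\epsilon)$-paving with $\epsilon<1$. On the other hand, every Laurent projection with diagonal $1/2$ has a $(3,\frac12+\frac{\sqrt2}3)$-paving.

Theorem~\ref{Main} also allows different spectra for different classes, and it lets us prescribe where the points of a Riesz set lie.

\begin{thm}\label{select}
Let $r\ge2$.
\begin{enumerate}
\item If $E_1,\dots,E_r\subseteq\bb T^d$ and $\sum_j|E_j|=rp>1$, then there is a partition $\bb Z^d=\Lambda_1\cup\dots\cup\Lambda_r$ in which $\Lambda_j$ is a Riesz set for $E_j$ with lower bound $\sigma(1/r,p)$.
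\item Let $\Gamma\subset\bb Z^d$ be a subgroup of index $r$ and $K$ a set of coset representatives. If $r|E|>1$, then $E$ has a Riesz set with lower bound $\sigma(1/r,|E|)$ and exactly one point in each block $\gamma+K$, $\gamma\in\Gamma$.
\end{enumerate}
\end{thm}

\begin{proof} Use Theorem~\ref{Main} with $k=1$, together with \eqref{sigma}. For (1) take $V=\bb Z^d$ and $A=\bigoplus_j(I-L_{E_j})$. For (2) take $V=\Gamma$, identify $\bb Z^d$ with $\Gamma\times K$, and let $A=I-L_E$.
\end{proof}

Part (1) is an analogue, for arbitrary measurable sets, of the theorem of G. Pfander, S. Revay and D. Walnut on partitions of an interval \cite{PRW}. They obtain Riesz bases, which need not exist for general sets \cite{KNO}. Part (2) sharpens the theorem of Bownik and I. Londner \cite{BL}, which gives a Riesz set with gaps at most $C/|E|$. It has the following consequence on $\bb R^d$.

\begin{cor}
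Let $\Omega\subset\bb R^d$ have finite measure and let $D=a^{-d}<|\Omega|$, where $a>0$. Then there are points $\xi_m\in am+[0,a]^d$, $m\in\bb Z^d$, such that
$$
\int_\Omega\Big|\sum_mc_me^{2\pi i\xi_m\cdot t}\Big|^2dt\ge\Big(\sqrt{|\Omega|}-\sqrt D\Big)^2\sum_m|c_m|^2
$$
for all finitely supported $c$.
\end{cor}

\begin{proof}
Let $r=N^d$ and $\Omega_N=\Omega\cap[-N/2a,N/2a)^d$. In $L^2(\Omega_N)$, the exponentials with frequencies in $(a/N)\bb Z^d$ have Gram matrix $rD\,L_E$, where $E=(a/N)\Omega_N$ has measure $p=|\Omega_N|/(rD)$. For large $N$ we have $rp>1$. Theorem~\ref{select}(2), with $\Gamma=N\bb Z^d$ and $K=\{0,\dots,N-1\}^d$, gives one frequency in each cube, with lower bound
$$
rD\,\sigma(1/r,p)=\Big(\sqrt{|\Omega_N|(1-1/r)}-\sqrt{D(1-p)}\Big)^2
$$
on $\Omega_N$, and hence on $\Omega$. Let $N\to\infty$ along a subsequence for which each $\xi_m$ converges.
\end{proof}

Finally we consider Gabor frames, for which the Feichtinger conjecture was first posed. For $\phi\in L^2(\bb R^d)$ and a lattice $\Lambda\subset\bb R^{2d}$, the Gabor system consists of the functions $e^{2\pi ib\cdot t}\phi(t-a)$ with $(a,b)\in\Lambda$. Its {\em redundancy} $\rho$ is the reciprocal of the covolume of $\Lambda$.

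\begin{thm}
Every lattice Gabor frame of redundancy $\rho$ splits into $\lfloor\rho\rfloor+1$ Riesz sequences. If $\rho>1$, it also splits into $\lceil\rho\rceil-1$ frames. When the window lies in the Feichtinger algebra $M^1(\bb R^d)$, the first number is the smallest possible and the second is the largest possible.
\end{thm}

\begin{proof}
Let $\Phi$ be the frame operator. The Gabor system with window $\Phi^{-1/2}\phi$ is the image of the given one under $\Phi^{-1/2}$. It is a Parseval frame whose vectors have squared norm $1/\rho$; see \cite{He}. A time-frequency shift by an element of $\Lambda$ permutes its vectors up to unimodular factors. So its Gram matrix is homogeneous over the abelian group $\Lambda$, and Corollary~\ref{frames} applies. (A splitting into one frame is trivial.) The invertible operator $\Phi^{1/2}$ carries Riesz sequences to Riesz sequences and frames to frames.

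For a window in $M^1$, a theorem of K. Gr\"ochenig, J. Ortega-Cerd\`a and J. L. Romero \cite{GOR} says that a Gabor Riesz sequence has upper Beurling density less than $1$, and a Gabor frame has lower Beurling density greater than $1$. Hence $r$ Riesz sequences require $r>\rho$, and $r$ frames require $r<\rho$.
\end{proof}

In particular, every lattice Gabor frame of redundancy less than $2$ is the union of two Riesz sequences, with no assumption on its window.

\end{document}
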